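\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm Tr}}
\begin{document}

\begin{center}
{\LARGE \bf Virtual Dipoles Survive up to\\[4pt] the Fifth Power of the Curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Einstein action vanishes on ``dipolar'' fields, whose virtual sources contain masses of both signs. We determine how many powers of the curvature are needed to remove such zero modes when space is a periodic box. There are strong and arbitrarily long-lived fields, which emerge from the flat vacuum and return to it, on which every action polynomial in the Riemann tensor of degree at most five takes exactly its vacuum value. This holds for all values of the couplings, the cosmological constant included. The degree five is optimal: at degree six only flat metrics are left. The last statement also holds for localized fields in infinite space.

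\medskip
\noindent 04.20.-q Classical general relativity.

\noindent 04.60.-m Quantum gravity.
\end{abstract}

The vacuum fluctuations of geometry are usually expected to be strong only near the Planck length \cite{foam}. Modanese \cite{mod} observed, however, that the Einstein action also vanishes on macroscopic fields, generated by static virtual sources whose positive and negative masses balance. He constructed these ``dipolar zero modes'' to leading order in $G$ and asked whether a cosmological or an $R^2$ term would suppress them. He later found exact static zero modes of the Einstein term \cite{mod07}, and studied numerically metrics of very small action in the Einstein and $R+R^2$ theories \cite{mod19}. In geometry, there are existence theorems for Lorentzian metrics with prescribed scalar curvature \cite{nar}, and for localized Riemannian deformations with prescribed scalar curvature and volume \cite{cem}. Plane waves and their generalizations have no nonzero curvature invariant at all \cite{hs,vsi}, but their curvature persists along light rays, so they do not start and end in the vacuum.

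In this work we find the exact power of the curvature at which the zero modes disappear, for a space with periodic boundary conditions. We construct fields which cancel at once the cosmological and Einstein terms and all the terms of degree two, three, four and five in the Riemann tensor. These include the cubic two-loop counterterm \cite{gs} and quartic terms of the kind found in string theory \cite{gw}. We then prove that no curved field can also cancel all the terms of degree six. As far as we know, this threshold and the existence of such modes are new.

We consider the metrics which enter a vacuum-to-vacuum functional integral in a rectangular periodic box. Let $\eta=-dT^2+dX^2+dY^2+dZ^2$ on $\mathbb R\times\mathbb T^3$. By a {\it fluctuation} we mean a smooth Lorentzian metric $g$ for which the slices $T={\rm const}$ are spacelike and $g-\eta$ decays exponentially as $|T|\to\infty$, together with its first two derivatives. Let $P$ be a scalar polynomial in the Riemann tensor, contracted with the metric and possibly the volume form. Its action relative to the vacuum is
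\begin{equation}
S_P[g]=\int d^4x\,\bigl[\sqrt{|g|}\,P({\rm Riem})-P(0)\bigr].
\end{equation}
We call $g$ a {\it zero mode of order $n$} if $S_P[g]=0$ for every $P$ of degree at most $n$. Our results are the following.

\medskip
\noindent (A) {\it Let the period of $Z$ be an integer multiple of $2\pi L$, and let $0<H<1$, $\delta>0$. For every sufficiently large $\tau$ there is a non-flat, real-analytic zero mode of order five whose components differ from those of
\begin{equation}
\eta+H\,{\rm sech}(T/\tau)\cos(Z/L)\,(dX-dT)^2
\label{layers}
\end{equation}
by at most $\delta\,{\rm sech}(T/\tau)$. All its invariants of degree $1,2,4$ and $5$ vanish at every point.}

\medskip
\noindent (B) {\it Every zero mode of order six is flat.}
\medskip

The virtual source of (\ref{layers}) is a stack of $+/-$ layers which is slowly switched on and off. The switching is part of the exact solution. A static field could not be used, since for it $R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ is a sum of squares.

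We begin with (A), and take the product of a three-dimensional Lorentzian metric with a circle. The Riemann tensor of the product is linear in the three-dimensional Ricci tensor. Every $P$ therefore becomes an $O(1,2)$-invariant polynomial of one symmetric tensor, that is, a polynomial in $R$, $\tr{\rm Ric}^2$ and $\tr{\rm Ric}^3$. If the first two vanish, only a constant and a multiple of $\tr{\rm Ric}^3$ survive up to degree five. So it suffices to solve, in three dimensions,
\begin{equation}
R=0,\qquad \tr{\rm Ric}^2=0,\qquad
\int\sqrt{|g|}\,\tr{\rm Ric}^3=0,\qquad
\int(\sqrt{|g|}-1)=0.
\label{goal}
\end{equation}
We shall solve the local equations in a limiting case, then adjust the integrals in that case, and finally deform the result into an exact solution.

Use coordinates $(t,z,x)$, with $z$ of period $2\pi$, and set
\begin{equation}
g=2\,dt\,dx+\kappa\,dx^2+dz^2+\varepsilon h,\qquad
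h=f\,dx^2+2A_a\,dx^a dx+\gamma_{ab}\,dx^a dx^b .
\label{ansatz}
\end{equation}
Here $a,b\in\{t,z\}$, the components of $h$ depend only on $(t,z)$, and $\varepsilon,\kappa$ are small. Integrals are taken over the $(t,z)$ cylinder, or over the real line for functions of $t$ alone. We write $u^*(t,z)=u(-t,-z)$ and call $u$ even or odd if $u^*=\pm u$. The components of $h$ will be even. Subscripts $t,z$ on $f,c,\varphi,\xi,v$ denote derivatives.

The virtual source is proportional to $\Theta^{\mu\nu}=-2G^{\mu\nu}/\varepsilon$, where $G^{\mu\nu}$ is the Einstein tensor. The flat part of (\ref{ansatz}) has determinant $-1$. Hence at $\varepsilon=0$, for any $\kappa$, $\Theta^{\mu\nu}$ reduces to $E^{\mu\nu}=e^{\mu\alpha\beta}e^{\nu\rho\sigma}\partial_\alpha\partial_\rho h_{\beta\sigma}$, with $e$ the permutation symbol. In the order $(t,z,x)$,
\begin{equation}
E^{\mu\nu}=\begin{pmatrix} f_{zz}&-f_{tz}&c_z\\ -f_{tz}&f_{tt}&-c_t\\ c_z&-c_t&K\end{pmatrix},
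\qquad
\begin{aligned}
c&=\partial_tA_z-\partial_zA_t,\\
K&=\partial_t^2\gamma_{zz}-2\partial_t\partial_z\gamma_{tz}+\partial_z^2\gamma_{tt}.
\end{aligned}
\label{E}
\end{equation}
At $\varepsilon=\kappa=0$ one has $\tr E=2c_z+f_{tt}$ and $\tr E^2=2f_{zz}K+2c_z^2+4f_{tz}c_t+f_{tt}^2$. The trace vanishes if
\begin{equation}
f=\varphi_z,\qquad c=-\tfrac12\varphi_{tt},
\label{pot}
\end{equation}
and in that case
\begin{align}
\tr E^2&=2(\varphi_{zzz}K-N[\varphi]),\qquad
N[\varphi]=\varphi_{tzz}\varphi_{ttt}-\tfrac34\varphi_{ttz}^2,
\label{E2}\\
-\tfrac13\tr E^3&=\det E^{\mu\nu}
=K(f_{zz}f_{tt}-f_{tz}^2)-f_{zz}c_t^2-f_{tt}c_z^2+2f_{tz}c_tc_z .
\label{E3}
\end{align}
We want to put $K=N/\varphi_{zzz}$. The difficulty is that $\varphi_{zzz}$, which is proportional to the mass density, has to change sign.

Let $w(t)={\rm sech}(t/2)$. Call a real function $u(t,z)$ {\it regular} if $u/w$ extends to a bounded holomorphic function on some tube $|{\rm Im}\,t|,|{\rm Im}\,z|<r$. Derivatives of regular functions are regular. A {\it seed} is an odd regular $\varphi$ with the following properties.

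(i) $\varphi_{zzz}=-m\,w\cos z$, where $m(t,z)$ has a positive lower bound.

(ii) On the line $z=\pi/2$ one has
$(\varphi_{tzz},\varphi_{ttz},\varphi_{ttt})=\rho(t)\,(1,\lambda,\tfrac34\lambda^2)$, with $\lambda=\cos\omega t$ and $\omega>0$.

(iii) For $\hat\rho=\rho/w$, the function $|\hat\rho|+|\hat\rho'|$ has a positive lower bound.

\noindent By (ii) and symmetry, $N$ vanishes on both lines $z=\pm\pi/2$. Thus $K=N/\varphi_{zzz}$ is regular and even. By (iii), the zeros $t_n$ of $\rho$ are simple and uniformly separated. Let $\Gamma$ be the set of the points $\pm q_n$, where $q_n=(t_n,\pi/2)$. All third derivatives of $\varphi$ vanish on $\Gamma$, so $N$ vanishes there to second order. Consequently $K$, and the whole of $E$, vanish on $\Gamma$.

To construct a seed, take
\begin{equation}
\rho=-w'+\bigl(2w'+\tfrac{16}{3}w'''\bigr)\cos2\omega t+Cw\sin\omega t+\rho_1,
\end{equation}
with a constant $C$ and a correction $\rho_1$ to be chosen. We look for regular functions $u_j(t)$ with
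\begin{equation}
u_2'=\rho+w',\qquad u_1''=\lambda\rho,\qquad u_0'''=\tfrac34\lambda^2\rho-w'''.
\label{prim}
\end{equation}
They exist provided $\int\rho\mu=0$ for the six functions $\mu=1,\lambda,t\lambda,\lambda^2,t\lambda^2,t^2\lambda^2$.

Without $\rho_1$, the non-oscillating parts of the right-hand sides of (\ref{prim}) cancel. What remains is a finite sum of terms $a(t)e^{in\omega t}$, with $n\ne0$ and $a$ regular and independent of $\omega$. The six integrals are therefore $O(1/\omega)$. We cancel them by taking for $\rho_1$ a linear combination of the functions $w^2\mu$. As $\omega\to\infty$, the Gram matrix $\int w^2\mu_i\mu_j$ tends to the one obtained by averaging over the phase $\omega t$ as an independent variable, and this is positive definite. Hence $\rho_1=O(w/\omega)$ and $\rho_1'=O(w)$. Now integrate (\ref{prim}) from $-\infty$ for $t\le0$ and from $+\infty$ for $t\ge0$. One integration by parts in the oscillating terms gives $u_j=O(w/\omega)$.

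Choose trigonometric polynomials $p_0,p_1,p_2$ with $p_j^{(k)}(\pi/2)=\delta_{jk}$ and $p_j^{(k)}(-\pi/2)=0$ for $0\le k\le3$, and put
\begin{equation}
\varphi=w\sin z+\psi-\psi^*,\qquad \psi=\sum_{j=0}^2u_j(t)\,p_j(z).
\label{seed}
\end{equation}
Property (ii) follows from (\ref{prim}). Each $p_j'''$ is divisible by $\cos z$, so (i) holds with $m=1+O(1/\omega)$. The vector $(\hat\rho,\hat\rho'/\omega)$ differs from $C(\sin\omega t,\cos\omega t)$ by a term bounded independently of $C$, plus $O(1/\omega)$. So (iii) holds if we take first $C$ and then $\omega$ large. Finally, $f=w\,[\cos z+O(1/\omega)]$.

We next adjust the seed so that the three integrals
\begin{equation}
j_1=\int K,\qquad j_2=\int(fK+c^2),\qquad j_3=\int\det E^{\mu\nu}
\label{j}
\end{equation}
vanish. The first condition is needed for $K$ to come from a decaying $\gamma_{ab}$. The second cancels the Einstein action at order $\varepsilon^2$, and resembles the linearization constraints on a flat torus \cite{bd}. We use the familiar fact that fast oscillations have a non-zero quadratic average \cite{isa}.

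Call {\it profile} an odd function $\xi=w\cos^4\!z\;\zeta$, where $\zeta$ is a finite sum of products of Hermite functions of $t$ and trigonometric polynomials in $z$. Given finitely many profiles $\xi_l$ and numbers $s_l>0$, add to $\varphi$ the function
\begin{equation}
v=\sum_{l\ge1}\sqrt{s_l}\;(l\Omega)^{-2}\,\xi_l\cos l\Omega t .
\label{v}
\end{equation}
This leaves (ii) and (iii) unchanged, and changes $m$ and $f/w$ by $O(\Omega^{-2})$. For large $\Omega$ we thus have another seed. The change in $N$ is $O(\Omega w^2\cos z)$, so
\begin{displaymath}
K[\varphi+v]=K[\varphi]+\frac{\varphi_{tzz}v_{ttt}+\varphi_{ttt}v_{tzz}-\frac32\varphi_{ttz}v_{ttz}+N[v]}{\varphi_{zzz}}+O(w/\Omega).
\end{displaymath}
Two integrations by parts in $t$ show that the terms linear in $v$ do not contribute to $j_1,j_2$ as $\Omega\to\infty$. Products of different frequencies also drop out. The squares give
\begin{equation}
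(j_1,j_2)[\varphi+v]\longrightarrow(j_1,j_2)[\varphi]+\sum_l s_lV(\xi_l),
\label{lim}
\end{equation}
\begin{displaymath}
V(\xi)=\int\Bigl[-\bigl(\tfrac12\xi\xi_{zz}+\tfrac38\xi_z^2\bigr)\frac{(1,f)}{f_{zz}}+\bigl(0,\tfrac18\xi^2\bigr)\Bigr].
\end{displaymath}
The same estimates apply to the derivatives in $s$, so the convergence is locally $C^1$ in $s$.

The vectors $V(\xi)$ do not lie in a closed half-plane through the origin. To see this, let $\chi$ be odd and smooth, with compact support away from $z=\pm\pi/2$. For integer $p$, the function $\xi=p^{-1}\chi\cos pz$ can be approximated by profiles, with $\zeta$ converging in the Schwartz topology, and $V$ is continuous under this approximation. As $p\to\infty$,
\begin{displaymath}
V(p^{-1}\chi\cos pz)\longrightarrow\frac1{16}\int\chi^2\,\frac{(1,f)}{f_{zz}} .
\end{displaymath}
If $(a,b)\cdot V\ge0$ for all profiles, the even function $(a+bf)/f_{zz}$ is therefore non-negative. Since $f_{zz}$ changes sign across $z=\pi/2$, we get $a+bf=0$ on that line. But there $f_{tt}=\lambda\rho\not\equiv0$, and so $a=b=0$.

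It follows that finitely many $V(\xi_l)$ generate the whole plane as a convex cone. The right-hand side of (\ref{lim}) then has a zero with all $s_l>0$, at which its differential is onto. Such a zero persists under small $C^1$ perturbations. We fix a large $\Omega$ for which $(j_1,j_2)[\varphi+v]$ has one.

To adjust $j_3$, add a further term $\sum_{l=1,2}\sqrt{\sigma_l}\,(l\Omega')^{-3}\,\tilde\xi_l\cos l\Omega't$, with two profiles for which $\int f_{zz}\tilde\xi_l^2$ has opposite signs. As $\Omega'\to\infty$, the only derivative of $\varphi$ of order at most three which changes by a finite amount is $\varphi_{ttt}=-2c_t$. This change is oscillating, and so is the resulting change in $K$. In (\ref{j}) these changes enter linearly, except through the term $-f_{zz}c_t^2$ of (\ref{E3}). In the limit, $j_1$ and $j_2$ are thus unaffected, while $j_3$ is shifted by
\begin{displaymath}
-\tfrac18\sum_{l=1,2}\sigma_l\int f_{zz}\,\tilde\xi_l^2 .
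\end{displaymath}
This shift takes every real value for $\sigma_l>0$. The convergence is again locally $C^1$, now in $(s,\sigma)$.

For large $\Omega'$ we have therefore a smooth finite-dimensional family of seeds, all with the same $\rho$, and in it {\it a seed $\varphi$ at which $j_1=j_2=j_3=0$ and the differential of $(j_1,j_2,j_3)$ is onto.} We fix this seed from now on. By the choice of $\omega,\Omega,\Omega'$, its functions $m$ and $f/w$ can be made uniformly as close as we wish to $1$ and $\cos z$.

We now pass to finite $\varepsilon$ and $\kappa$. Let $\mathcal A$ be the space of the real functions $u=\sum_k\hat u_k(t)e^{ikz}$, with $\hat u_k$ holomorphic for $|{\rm Im}\,t|<r$ and
\begin{displaymath}
\|u\|=\sum_ke^{r|k|}\sup_{|{\rm Im}\,t|<r}|\hat u_k(t)|<\infty .
\end{displaymath}
This is a Banach algebra. We give $w\mathcal A$ and $w^2\mathcal A$ the norms $\|u/w\|$ and $\|u/w^2\|$. Take $r<1$ so small that $1/m\in\mathcal A$, and that $\rho$, $\varphi$, $K$ and their first variations in the family belong to $w\mathcal A$ with all derivatives. By (iii) we may also assume $|\hat\rho(t)|\ge{\rm const}\cdot\min(1,\inf_n|t-t_n|)$ in the strip, with a positive constant. We need three elementary facts.

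(a) {\it Division.} If $u\in\mathcal A$ vanishes at $z=\pm\pi/2$, then $u/\cos z\in\mathcal A$. Indeed, for real $z_0$, the norm of $(e^{ikz}-e^{ikz_0})/(e^{iz}-e^{iz_0})$ is a geometric sum bounded by ${\rm const}\cdot e^{r|k|}$. Also, if a bounded holomorphic function on the strip vanishes at all the $t_n$, its quotient by $\hat\rho$ is bounded, by the Schwarz lemma.

(b) {\it Integration.} If $F\in w\mathcal A$ is even and $\int F=0$, the equation $(\partial_t^2+\partial_z^2)u=F$ has an even solution $u=\Delta^{-1}F$ lying in $w\mathcal A$ with its first two derivatives. For $k\ne0$, take
\begin{displaymath}
\hat u_k(t)=-\frac1{2|k|}\int e^{-|k||s|}\hat F_k(t-s)\,ds
\end{displaymath}
and use $|w(t-s)|\le{\rm const}\cdot e^{|s|/2}|w(t)|$. This bounds $k^2\hat u_k$, $k\hat u_k'$ and $\hat u_k''$ uniformly in $k$. For $k=0$, integrate twice, using $\int\hat F_0=\int t\hat F_0=0$.

(c) {\it Interpolation.} The function
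\begin{displaymath}
b_n=\left[\frac{\hat\rho(t)\,e^{-(t-t_n)^2}}{\hat\rho'(t_n)(t-t_n)}\right]^4\left[\frac{1+\sin z}{2}\right]^2
\end{displaymath}
equals 1 at $q_n$ and vanishes to fourth order at the other points of $\Gamma$. It has Gaussian decay around $t_n$, with its derivatives, uniformly in $n$. Hence $\Pi u=u-\sum_nu(q_n)(b_n+b_n^*)$ is a bounded projection of the even part of $w\mathcal A$ onto the functions which vanish on $\Gamma$.

Let $\mathcal H$ be the Banach space of the even $h$ which lie in $w\mathcal A$ with their first two derivatives. Suppose that $\varphi$ is odd and lies in $w\mathcal A$ with three derivatives, and that $K\in w\mathcal A$ is even with $\int K=0$. Then (\ref{E}) and (\ref{pot}) are realized by the following element of $\mathcal H$:
\begin{equation}
f=\varphi_z,\quad A_z=-\tfrac12\varphi_t,\quad A_t=a\,\theta,\quad
\gamma_{tt}=\gamma_{zz}=\Delta^{-1}K,\quad\gamma_{tz}=0 .
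\label{real}
\end{equation}
Here $\theta$ is the multiple of $w(t)$ with unit integral over the cylinder. The constant $a$ does not affect $E$. Let $h_0$ be given by (\ref{real}) for our seed, with $a$ such that $\int(A_t+\frac12\gamma_{zz})=0$.

Put $\mathcal R=\sqrt{|g|}\,g_{\mu\nu}\Theta^{\mu\nu}=\sqrt{|g|}\,R/\varepsilon$, and define a map $\mathcal F(h;\varepsilon,\kappa)$ by
\begin{equation}
\begin{aligned}
\mathcal F_1&=\mathcal R-\theta\textstyle\int\mathcal R,\\
\mathcal F_2&=\bigl(\Theta^{\mu\nu}(q_n)/w(t_n)\bigr)_n,\qquad \mu\nu=tt,\ tz,\ zz,\ zx,\ xx,\\
\mathcal F_3&=g_{\mu\alpha}\,g_{\nu\beta}\,(\Pi\Theta^{\mu\nu})(\Pi\Theta^{\alpha\beta}),\\
\mathcal F_4&=\Bigl(\varepsilon^{-1}\textstyle\int\mathcal R,\ \ \int\sqrt{|g|}\,\tr\Theta^3,\ \ \varepsilon^{-1}\int(\sqrt{|g|}-1)\Bigr).
\end{aligned}
\label{F}
\end{equation}
The target of $\mathcal F_1$ is the space of even elements of $w\mathcal A$ with zero integral. That of $\mathcal F_2$ is $(\ell^\infty)^5$. That of $\mathcal F_3$ is the space of even elements of $w^2\mathcal A$ which vanish on $\Gamma$ with their first derivatives. That of $\mathcal F_4$ is $\mathbb R^3$.

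Since $\mathcal A$ is a Banach algebra, $\mathcal F$ is analytic near $(h_0;0,0)$. The divisions by $\varepsilon$ are harmless, because the numerators vanish at $\varepsilon=0$ for all $h$ and $\kappa$. The first variation formula
$\frac{d}{d\varepsilon}\int\sqrt{|g|}R=\frac\varepsilon2\int\sqrt{|g|}\,\Theta^{\mu\nu}h_{\mu\nu}$
and an integration by parts give, at $\varepsilon=0$,
\begin{displaymath}
\varepsilon^{-1}\int\mathcal R=\frac14\int E^{\mu\nu}h_{\mu\nu}=\frac12\int(fK+c^2).
\end{displaymath}
On fields of the form (\ref{real}), at $\varepsilon=\kappa=0$, we thus have
\begin{equation}
\mathcal F_4=\Bigl(\tfrac12j_2,\ -3j_3,\ \textstyle\int(A_t+\frac12\gamma_{zz})\Bigr).
\label{F4}
\end{equation}
Since the tensor $E$ of the seed vanishes on $\Gamma$, it follows that $\mathcal F(h_0;0,0)=0$.

We claim that the differential $D_h\mathcal F$ at this point is onto. It is enough to reach any value of each component by a variation which leaves the preceding components unchanged.

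For $\mathcal F_1$, given $F$, take $\delta f=\Delta^{-1}F$ and $\delta A_t=-\frac12\delta f$. Then $2\delta c_z+\delta f_{tt}=F$.

For $\mathcal F_2$, use variations of the form (\ref{pot}), which are traceless. The five components are then $\delta\varphi_{zzz}$, $-\delta\varphi_{tzz}$, $\delta\varphi_{ttz}$, $\frac12\delta\varphi_{ttt}$ and $\delta K$. Take $\delta\varphi=\psi-\psi^*$ with $\psi=\sum_nC_n(t-t_n,\cos z)\,b_n$, where the $C_n$ are homogeneous cubics with coefficients $O(w(t_n))$. This gives arbitrary values to the first four. The fifth is set in the same way by $\delta\gamma_{zz}=\tilde\psi+\tilde\psi^*$, with $\tilde\psi=\sum_na_n(t-t_n)^2b_n$.

For $\mathcal F_3$, let $Q$ be in its target space. By (\ref{E2}) we must solve
\begin{equation}
\varphi_{zzz}\,\delta K+K\delta\varphi_{zzz}-\varphi_{tzz}\delta\varphi_{ttt}-\varphi_{ttt}\delta\varphi_{tzz}+\tfrac32\varphi_{ttz}\delta\varphi_{ttz}=\tfrac12Q,
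\label{lin}
\end{equation}
with $\delta K$ and the third derivatives of $\delta\varphi$ vanishing on $\Gamma$. Take $\delta\varphi=\psi-\psi^*$ with $\psi=y_0(t)p_0(z)+y_2(t)p_2(z)$. On the line $z=\pi/2$, eq.\ (\ref{lin}) becomes
\begin{equation}
y_0'''+\tfrac34\lambda^2y_2'=-\frac{Q(t,\pi/2)}{2\rho(t)}\equiv U(t).
\label{line}
\end{equation}
By (a), $U$ is holomorphic and $O(w)$ in the strip. It vanishes at the $t_n$, where $Q$ has double zeros. Take for $y_2'$ the function $\hat\rho^2w^2$ times a linear combination of $1,\lambda^2,t\lambda^2,t^2\lambda^2$. These four functions are independent, so their Gram matrix is invertible and we can arrange
\begin{displaymath}
\int y_2'=0,\qquad\int t^k\bigl(U-\tfrac34\lambda^2y_2'\bigr)=0\quad(k=0,1,2).
\end{displaymath}
Then (\ref{line}) has a solution with $y_0,y_2$ and their first three derivatives $O(w)$ in the strip. Both $y_2'$ and $y_0'''$ vanish at the $t_n$, so all third derivatives of $\delta\varphi$ vanish on $\Gamma$.

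Eq.\ (\ref{lin}) now prescribes $\varphi_{zzz}\delta K$ as an even element of $w^2\mathcal A$ which vanishes on $z=\pm\pi/2$, and to second order on $\Gamma$. By (i) and (a), this defines an even $\delta K\in w\mathcal A$ which vanishes on $\Gamma$.

It remains to secure $\int\delta K=0$ and to reach $\mathcal F_4$. The variations $(\delta\varphi,\delta K)$ tangent to our family of seeds solve (\ref{lin}) with $Q=0$ and have the required zeros on $\Gamma$. They give arbitrary values to $(\delta j_1,\delta j_2,\delta j_3)$. Adding one of them, we obtain $\int\delta K=0$ together with any prescribed $\delta j_2$ and $\delta j_3$. Formula (\ref{real}) then yields $\delta h\in\mathcal H$, and its free constant $a$ sets the last entry of (\ref{F4}). The claim is proved.

We can now use the Lyusternik--Graves theorem \cite{gra}, in the following form. If a $C^1$ map $\mathcal F(h;p)$ between Banach spaces vanishes at $(h_0;0)$, and $D_h\mathcal F$ is onto there, then for every small $p$ it has a zero $h$ with $\|h-h_0\|=O(|p|)$. We take $p=(\varepsilon,\kappa)$, with $\kappa>0$ and $\varepsilon=H\kappa$.

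At such a zero, $\mathcal F_1=0$ and the first entry of $\mathcal F_4$ give $R=0$. By $\mathcal F_2=0$, five components of $\Theta$ vanish on $\Gamma$. So does the sixth, because $\Theta$ is traceless and $g_{tx}\neq0$. Therefore $\Pi\Theta=\Theta$, and $\mathcal F_3=0$ says that $\tr{\rm Ric}^2=0$. The other two entries of $\mathcal F_4$ complete (\ref{goal}). The metric is real-analytic, and it is not flat because $\Theta^{tt}$ is close to $\varphi_{zzz}$.

Finally consider the four-dimensional metric $L^2g+dY^2$ in the coordinates
\begin{displaymath}
T=Lt/\sqrt\kappa,\qquad X=T+L\sqrt\kappa\,x,\qquad Z=Lz .
\end{displaymath}
It equals $\eta+Hf\,(dX-dT)^2+O(\sqrt\kappa\,w)$, with $f$ taken from the seed. It does not depend on $X$ and $Y$, so it is defined on the box. Moreover $w={\rm sech}(T/\tau)$ with $\tau=2L/\sqrt\kappa$, and every large $\tau$ occurs. We may assume $\delta<(1-H)/3$, so that the slices $T={\rm const}$ are spacelike. This proves (A).

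Let us estimate the size of these fields. Their virtual source has
\begin{displaymath}
\frac{G^{TT}}{8\pi G}=-\frac{H\,\Theta^{tt}}{16\pi GL^2}\simeq\frac{H}{16\pi GL^2}\,{\rm sech}(T/\tau)\cos(Z/L).
\end{displaymath}
For $L=1$ cm and $H=1/2$ this is a density of about $10^{26}$ g/cm$^3$, against $10^6$ g/cm$^3$ in the example of \cite{mod}. The duration has no upper bound. Its lower bound is $L$ times a pure number, depending on $H$ and $\delta$, which we have not computed. A cosmological term, which was the cut-off proposed in \cite{mod}, has no effect on these modes, however large it is.

We turn to the suppression of the zero modes, and prove (B). Let $S$ be the traceless Ricci tensor, $\Psi_{ABCD}$ the Weyl spinor, and $I,J$ its quadratic and cubic invariants. Let $B=\Psi\bar\Psi$ be the Bel--Robinson tensor, and let $\tilde B$ be built in the same way from $\Psi_{(AB}{}^{EF}\Psi_{CD)EF}$. We use the standard algebraic classification and Newman--Penrose components \cite{ste}. For a null vector $k=o\bar o$ and a unit spacelike $e\perp k$, in a suitable dyad,
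\begin{equation}
\begin{gathered}
B(k,k,k,k)=|\Psi_0|^2,\qquad B(k,k,e,e)=|\Psi_1|^2+{\rm Re}\,\Psi_0\bar\Psi_2,\\
\tilde B(k,k,k,k)=4|\Psi_0\Psi_2-\Psi_1^2|^2,\qquad I=\Psi_0\Psi_4-4\Psi_1\Psi_3+3\Psi_2^2 .
\end{gathered}
\label{np}
\end{equation}
Writing $B(S,S)=B_{\mu\nu\rho\sigma}S^{\mu\nu}S^{\rho\sigma}$, we define $P_1,\dots,P_9$ as
\begin{equation}
\begin{gathered}
R^2,\quad(\tr S^2)^2,\quad(\tr S^3)^2,\quad|I|^2,\quad|J|^2,\\
\tr S^4,\quad B(S^2,S^2),\quad B(S,S),\quad\tilde B(S,S).
\end{gathered}
\label{nine}
\end{equation}
All have degree at most six. The curvature tensors whose invariants vanish pointwise were classified in \cite{vsi}. Here only integrals are given, and we need the further fact that {\it each $P_i$ is non-negative wherever the preceding ones vanish.} The vanishing of the nine integrals then makes them vanish pointwise, one after the other.

This fact is clear for the first five. When they vanish, the characteristic polynomial of $S$ is $x^4+\det S$, and $\tr S^4=-4\det S$. If $\det S$ were positive, $S$ would have four distinct non-real eigenvalues. The tangent space would then split into two orthogonal invariant planes. One of these would be spacelike, and on it a self-adjoint operator has real eigenvalues. So $P_6\ge0$, and $P_6=0$ means that $S$ is nilpotent. By the Segre classification there are three cases: $S=0$, $S=\pm k\otimes k$, or $S=k\otimes e+e\otimes k$.

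In the last case $S^2=k\otimes k$, so $P_7=|\Psi_0|^2$. When this vanishes, $P_8=4|\Psi_1|^2$. When both vanish, $I=0$ gives $\Psi_2=0$, and then $P_9=0$. If instead $S=\pm k\otimes k$, we have $P_7=0$ and $P_8=|\Psi_0|^2$, and then $P_9=4|\Psi_1|^4$. Their vanishing gives again $\Psi_0=\Psi_1=\Psi_2=0$. If $S=0$, the last three invariants vanish, and $I=J=0$ provides a $k$ with $\Psi_0=\Psi_1=\Psi_2=0$.

Complete $k$ to a null frame $k,n,e_1,e_2$ with $g(k,n)=1$. The weight of a frame component is the number of $k$'s minus the number of $n$'s among its arguments. We have shown that at each point of a zero mode of order six only curvature components of negative weight survive. These are
\begin{displaymath}
\alpha_i=R(k,n,n,e_i),\qquad\beta_i=R(e_1,e_2,n,e_i),\qquad\nu_{ij}=R(n,e_i,n,e_j).
\end{displaymath}
Where $(\alpha,\beta)\ne0$, either $S^2$ or $\tilde B$ is a non-zero multiple of a tensor power of $k$. This set is thus open, and on it the direction of $k$ is unique and smooth. If this set is empty, the same holds where $\nu\ne0$, using $S$ or $B$.

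We now follow the curvature along $k$. It is known that $k$ is geodesic in this situation \cite{pel}, and the fall-off of algebraically special vacuum fields goes back to Sachs \cite{sac}. We derive what we need without field equations.

Suppose that all components of weight $\ge p$ vanish on an open set. Then, for any vector $V$, the components of $\nabla_VR$ of weight $>p$ vanish. Those of weight $p$ equal minus the sum of the terms obtained by replacing one argument at a time according to
\begin{displaymath}
k\to v_je_j,\qquad e_j\to-v_jn,\qquad\text{where } v_j=g(\nabla_Vk,e_j).
\end{displaymath}
Denote by $[V_1V_2V_3|V_4V_5]$ the Bianchi identity which states that the sum of $(\nabla_{V_1}R)(V_2,V_3,V_4,V_5)$ over cyclic permutations of $V_1,V_2,V_3$ is zero. Put $a_j=g(\nabla_kk,e_j)$, and let $\epsilon_{lj}$ be antisymmetric with $\epsilon_{12}=1$.

With $p=0$, the identity $[k\,n\,e_i|k\,e_j]$ reads $a_j\alpha_i-a_l\epsilon_{lj}\beta_i=0$. So $a=0$ where $(\alpha,\beta)\ne0$. If $\alpha=\beta=0$ identically, we can take $p=-1$. Then $[k\,n\,e_i|n\,k]$ and $[k\,n\,e_i|e_1e_2]$ give $a_j\nu_{ij}=0$ and $a_l\epsilon_{lj}\nu_{ij}=0$. So $a=0$ where $\nu\ne0$.

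In both cases $k$ is tangent to null geodesics. Along one of them take an affine parameter $s$ and a parallel frame, and put $W_{ij}=g(\nabla_{e_j}k,e_i)$. Since $R(k,e_i,k,e_j)=0$, the optical equation is $W'=-W^2$. Hence $D=1+sW(0)$ is invertible and $W=W(0)D^{-1}$. The identities $[k\,n\,e_i|k\,n]$, $[k\,e_1e_2|n\,e_i]$ and $[k\,n\,e_i|n\,e_j]$ give, respectively,
\begin{equation}
\begin{aligned}
\alpha'&=-2W^{\sf T}\alpha, & (D^{\sf T})^2\alpha&=\alpha(0);&&\\
\beta'&=-(\tr W)\beta,\quad & (\det D)\,\beta&=\beta(0)&&\text{if }\alpha\equiv0;\\
\nu'&=-W^{\sf T}\nu, & D^{\sf T}\nu&=\nu(0)&&\text{if }\alpha\equiv\beta\equiv0.
\end{aligned}
\label{transport}
\end{equation}

Suppose $\alpha\neq0$ at some point. The geodesic tangent to $k$ there cannot leave the open set $\alpha\ne0$. Indeed, at a first exit point the components of non-negative weight in the parallel frame would still vanish, and (\ref{transport}) would still give $\alpha\ne0$, by continuity. Thus $|\alpha|\ge{\rm const}/(1+s^2)$, with a positive constant, along the whole geodesic.

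This is impossible for a fluctuation. The function $T$ is monotonic along a null geodesic, and on a compact slab its rate of change with Euclidean length is bounded away from zero. An inextendible null geodesic therefore reaches $T=\pm\infty$. There the Christoffel symbols decay exponentially, so the parallel frame converges and $dT/ds$ has a finite non-zero limit. The curvature components then decay exponentially in $s$. Hence $\alpha\equiv0$. The second line of (\ref{transport}) now gives $\beta\equiv0$ in the same way, and the third gives $\nu\equiv0$. This proves (B).

The last argument only requires that every null geodesic have a complete end along which the curvature is $o(s^{-2})$ in a parallel frame. So (B) also holds in infinite space, for instance for metrics on $\mathbb R^4$ which equal $\eta$ outside a compact set and have spacelike slices $T={\rm const}$. It also supplies an explicit suppressing term. In spite of the Lorentzian signature, the action of $P_1^2+\dots+P_9^2$, in any fixed units, is strictly positive on every curved fluctuation. On the modes of (A) the only invariant of degree six is $(\tr{\rm Ric}^3)^2$, so its integral is positive.

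Three questions are left open. The modes of (A) fill the box, and we have not shown that order five can be reached by fields localized in infinite space. Statement (A) does not cover terms with covariant derivatives of the curvature. Finally, our results concern the value of the action: these modes are not stationary points of the Einstein action, and their weight in the functional integral remains to be determined.

\end{document}
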